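# A short proof of Sinai's Structure Theorem for the $(3x+1)$–problem

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1. Introduction
2. The Structure Theorem
3. The Entropy of $(r,\delta)$

References

## §1. Introduction

Let $x$ be an odd integer, positive or negative. The number $3x+1$ is even and nonzero, so it can be written uniquely as $2^k y$ with $k\ge1$ and $y$ odd. We put $Tx=y$ and call $k$ the *exponent* of $x$. The exponents $(k_1,\dots,k_m)$ of $x,Tx,\dots,T^{m-1}x$ form the *path* of $x$ of length $m$. The $(3x+1)$–problem is to decide whether every positive orbit of $T$ arrives at $1$. For its background see [L1] and [W].

For $\epsilon=\pm1$ let $\Pi^\epsilon=\{6n+\epsilon:\ n\ge1\}$. The main theorem of Sinai's paper [S] describes the points of $\Pi^\epsilon$ with a given path, together with their images.

**Structure Theorem.** *Let $k_1,\dots,k_m$ be positive integers with sum $K$, and let $\epsilon=\pm1$. There are integers $q,r,\delta$ with*
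$$1\le q\le 2^K,\qquad 0\le r\le 3^m,\qquad \delta=\pm1,$$
*such that the points of $\Pi^\epsilon$ with path $(k_1,\dots,k_m)$ are exactly the numbers $6(2^Kp+q)+\epsilon$, $p\ge0$, and*
$$T^m\bigl(6(2^Kp+q)+\epsilon\bigr)=6(3^mp+r)+\delta\qquad\text{for all }p\ge0 .$$
*Moreover, $r\ge1$ unless $T^m(6q+\epsilon)=1$.*

The arXiv text of [S] asserts $r\ge1$ in all cases, but the exception is necessary. For $m=1$, $k_1=4$, $\epsilon=-1$ the progression is $96p+5$, and $T(96p+5)=18p+1$. This forces $q=1$ and $r=0$. In all other respects the statement is Sinai's. Kontorovich and Sinai [KS] avoid the exception by a different normalization, and our proof gives their version too.

The proofs in [S] and [KS] add one exponent at the end of the path and recompute $(q,r,\delta)$. In [S] this involves a division into many cases. In [KS], which treats a wider class of maps, each step needs two-sided estimates and a linear Diophantine equation.

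The fact that a path determines a residue class goes back, in the language of parity vectors, to Terras [Te] and Everett [E]. It has short proofs, either through the explicit formula for $T^m$ (see [Ta, Lemma 2.1]) or by taking preimages in the $2$-adic integers (see, for example, [V, Lemma 3.1]). These arguments do not say where the image progression begins, which is the content of the bound on $r$. For parity vectors such a bound is stated by Stérin [St, Theorem 8], whose proof rests on the formalism of [W].

In §2 we take preimages, as in the $2$-adic argument, and make no attempt to follow $r$. The bound on $r$ comes at the end from one observation: *$T$ preserves sign.* If both progressions are continued to the negative integers, they must therefore change sign at the same value of $p$. The proof needs no recursion for $(q,r,\delta)$, no formula for the constant term of $T^m$, and no estimate of that term. Taking preimages and extending $T$ to negative integers are both standard. I have not seen the sign used in this way before.

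The technically hardest result of [S] is an entropy inequality, Theorem 5.1 there, which Lagarias [L2] regards as the main result of that paper. In §3 we give a short proof of it as well, with a smaller and explicit error term.

## §2. The Structure Theorem

*Proof.* **Preimages.** Let $c$ be odd and $n,k\ge1$. An odd $x$ has exponent $k$ and satisfies $Tx\equiv c\pmod{2^n}$ if and only if
$$3x+1\equiv 2^kc\pmod{2^{n+k}}. \tag{2.1}$$
Since $3$ is invertible modulo $2^{n+k}$, the integer solutions of (2.1) form one class modulo $2^{n+k}$. They are odd, because $3x+1$ is even.

Start from the class $1$ modulo $2$ and apply this with $k=k_m,\dots,k_1$ in turn. We find that the integers with path $(k_1,\dots,k_m)$ form one odd class modulo $2^{K+1}$. By the Chinese remainder theorem, those congruent to $\epsilon$ modulo $6$ form one class modulo $6\cdot2^K$. Let $a$ be its least positive element and put $b=T^ma$.

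**Slope.** On this class $T^m$ is the composition of the maps $x\mapsto(3x+1)/2^{k_j}$, so it is affine with slope $3^m/2^K$. Hence
$$T^m(a+6\cdot2^Kp)=b+6\cdot3^mp\qquad\text{for all }p\in\mathbb Z. \tag{2.2}$$

**Sign.** For odd $x$ the numbers $x$ and $3x+1$ have the same sign, so $T$ preserves sign. By the choice of $a$ we have $a>0>a-6\cdot2^K$. Taking $p=0$ and $p=-1$ in (2.2) gives $b>0>b-6\cdot3^m$. Thus
$$0<a<6\cdot2^K,\qquad 0<b<6\cdot3^m. \tag{2.3}$$

It remains to put (2.2) and (2.3) into the notation of the theorem. The number $b$ is odd and divides $3T^{m-1}a+1$, so it is prime to $6$. If $a>1$, write $a=6q+\epsilon$ and $b=6r+\delta$ with $\delta=\pm1$. Then (2.3) gives $1\le q\le2^K$ and $0\le r\le3^m$, with $r=0$ only if $b=1$. If $a=1$, then $b=1$. Since $1\notin\Pi^{+1}$, both progressions begin one term later, with $q=2^K$, $r=3^m$ and $\delta=\epsilon=1$. ∎

As an illustration take the path $(2,3)$ and $\epsilon=-1$, the example used in [KS]. The successive classes are $1 \bmod 2$, $13\bmod16$, $17\bmod64$, and finally $17\bmod192$. The two terms on either side of zero have the orbits
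$$17\to13\to5,\qquad -175\to-131\to-49=5-6\cdot3^2 .$$

The normalization of [KS] takes $\epsilon,\delta\in\{1,5\}$, allows $x=1$, and requires $0\le q<2^K$ and $0\le r<3^m$. These conditions are exactly (2.3).

## §3. The Entropy of $(r,\delta)$

The progression attached to a word $(k_1,\dots,k_m,\epsilon)$ has density $2^{-K-1}$ relative to the positive integers prime to $6$. Following [S], we take this density as the probability of the word. Then $\epsilon,k_1,\dots,k_m$ are independent, $\epsilon$ is uniform, and $P\{k_j=k\}=2^{-k}$. In particular,
$$E\,k_j=2,\qquad E\,2^{-k_j}=\tfrac13 . \tag{3.1}$$

Let $H$ denote Shannon entropy, and let $H_m$ be the entropy of the pair $(r,\delta)$. Sinai proves that $H_m\ge m\ln3-(2\gamma_0+7)\ln m$ for large $m$, where $\gamma_0$ is a certain positive constant. The next theorem implies this for all $m\ge2$, because $(2e)^2<2^5$.

**Theorem 3.1.** *For every $m\ge1$,*
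$$H_m\ge m\ln3-2\ln(2em).$$

The idea of fixing $K$ and the approximate value of the sum $\theta$ below, and then counting points in an interval, is taken from [S, §5]. There it is combined with the removal of atypical words and an argument by contradiction. Here we average the count over all words, which is possible because $E\,2^{-K}$ is exactly $3^{-m}$.

*Proof.* Let $a,b$ be as in §2. The pair $(r,\delta)$ determines $b$, which is the least positive residue of $6r+\delta$ modulo $6\cdot3^m$. So $H_m\ge H(b)$. Composing the $m$ affine maps gives
$$b=3^m2^{-K}a+\theta,\qquad \theta=\sum_{j=1}^m3^{m-j}\,2^{-(k_j+\dots+k_m)} . \tag{3.2}$$
By (3.1) and independence,
$$E\,K=2m,\qquad E\,2^{-K}=3^{-m},\qquad E\,\theta=m/3 .$$

Partition the words according to the value of the triple $(b,K,\lfloor\theta\rfloor)$. On each element of this partition, (3.2) confines the integer $a$ to an interval of length $2^K3^{-m}$. Different words have different $a$, since an integer determines its own path and its residue modulo $6$. So the element containing a given word has probability
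$$\pi\le2^{-K-1}\bigl(1+2^K3^{-m}\bigr)=\tfrac12\bigl(2^{-K}+3^{-m}\bigr).$$
Regard $\pi$ as a function of the word. Then $E\,\pi\le3^{-m}$. By subadditivity of entropy and Jensen's inequality,
$$H(b)+H(K)+H(\lfloor\theta\rfloor)\ \ge\ H(b,K,\lfloor\theta\rfloor)\ =\ E(-\ln\pi)\ \ge\ m\ln3 . \tag{3.3}$$

Now let $N\ge0$ be any integer random variable with $E\,N\le\mu$, where $\mu>0$. Gibbs' inequality for the probability weights $w(n)=\mu^n(1+\mu)^{-n-1}$ gives
$$H(N)\le-E\ln w(N)\le\ln(1+\mu)+\mu\ln(1+1/\mu)\le\ln(1+\mu)+1 .$$
Applying this to $K$ and to $\lfloor\theta\rfloor$, we get
$$H(K)+H(\lfloor\theta\rfloor)\le2+\ln\bigl((1+2m)(1+m/3)\bigr)\le2+\ln(4m^2)=2\ln(2em).$$
Together with (3.3) this proves the theorem. ∎

Sinai conjectured that the logarithmic loss can be replaced by a constant. The argument above does not give that. Much finer information on the distribution of $b$ modulo $3^m$ was obtained by Tao [Ta], through a considerably longer Fourier-analytic argument.
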